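\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\bfmu}{\boldsymbol{\mu}}
\newcommand{\e}{\epsilon}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[$p$-adic convergence of division polynomials]
{A short proof of the $p$-adic convergence of division polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n$ be the division polynomials of an elliptic curve over a
$p$-adic field. For odd $p$ and good ordinary reduction, Silverman
proved that suitable subsequences $F_{mq^k}(P)$ converge to algebraic
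limits. We give a short proof, valid for all $p$ and all curves with
good reduction, that uses no sigma function and no periodicity theorem
modulo prime powers. The same argument proves Silverman's conjecture
for every proper elliptic divisibility sequence and every prime.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider an elliptic curve $E$ with equation
\begin{equation}
  \label{eq:weierstrass}
  y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,
\end{equation}
and write $F_n$ for its $n$-division polynomial and $\QQ(E)$ for the
field generated by the $a_i$. Silverman~\cite{Sil} discovered that
over a $p$-adic field, the values $F_n(P)$ have algebraic limits when
$n$ runs through certain geometric progressions. The purpose of this
note is to give a short proof. Here is the result over~$\QQ_p$. The
general form, which contains every assertion
of~\cite[Theorem~12]{Sil}, is Theorem~\ref{thm:main} below.

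\begin{theorem}
\label{thm:intro}
Let $p$ be any prime, and let $E/\QQ_p$ be given by a minimal equation
with good reduction. Suppose that the reduction of $P\in E(\QQ_p)$ has
order $r\ge2$, and let $r'$ be the prime-to-$p$ part of~$r$. Let $q>1$
be a power of $p$ with $q\equiv1\pmod{r'(p-1)}$. Then for each
$m\ge1$,
\[
  \lim_{k\to\infty}F_{mq^k}(P)
\]
exists in $\ZZ_p$ and is algebraic over $\QQ(E)$. It is zero if and
only if $r'\mid m$.
\end{theorem}

The original proof requires odd $p$ and ordinary reduction, since it
rests on the Mazur--Tate sigma function~\cite{MT}. It also needs
periodicity modulo~$p$, which is obtained in~\cite{Sil} from the
complex sigma function. In an addendum~\cite{SilAdd}, Silverman
explained that Ayad's periodicity theorem modulo prime
powers~\cite{Ayad} gives convergence without the ordinary hypothesis,
for all but finitely many primes. Recently Katagiri and
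Kobayashi~\cite{KK} treated good reduction at all $p\ge5$ and
expressed the limits through Mumford's algebraic sigma function. They
also remark in~\cite[\S4]{KK} that the limits found in the addendum
can afterwards be shown to be algebraic.

Our proof uses none of these results. In the main case $r'>1$, put
$u_k=F_{q^k}(P)$. The chain rule for division polynomials gives
\[
  u_{k+1}=F_q(q^kP)\,u_k^{q^2}.
\]
The points $q^kP$ tend to a torsion point $T$, so the coefficient in
this recursion tends to $F_q(T)$. Raising to the power $q^2$ contracts
each residue class. Hence $u_k$ converges to a solution of
$u=F_q(T)u^{q^2}$, and one step has given both convergence and
algebraicity.

This is the classical construction of Teichm\"uller representatives,
with a varying coefficient. The chain rule and the point $T$ both
appear in~\cite{Sil}, as does the device of expanding one division
polynomial in two ways, which we use to locate the limit in a
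specific field. What we add is the observation that the recursion
above already forces convergence.

The argument makes little use of good reduction, and so it also
settles the question that motivated~\cite{Sil}. A \emph{proper
elliptic divisibility sequence}, in the sense of Ward~\cite{Ward}, is
a sequence of integers with $W_0=0$, $W_1=1$, $W_2W_3\ne0$,
$W_2\mid W_4$, and
\begin{equation}
  \label{eq:recursion}
  W_{m+n}W_{m-n}=W_{m+1}W_{m-1}W_n^2-W_{n+1}W_{n-1}W_m^2
  \qquad(m\ge n\ge1).
\end{equation}

\begin{theorem}
\label{thm:EDS}
Let $(W_n)$ be a proper elliptic divisibility sequence and let $p$ be
any prime. There is a power $q>1$ of $p$ such that for each $m\ge1$,
the sequence $(W_{mq^k})_{k\ge0}$ converges in $\ZZ_p$ to a number
algebraic over~$\QQ$.
\end{theorem}

This is~\cite[Conjecture~5]{Sil}. For nonsingular sequences it was
proved in~\cite{Sil} at all but finitely many ordinary primes, and
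in~\cite{KK} at the primes $p\ge5$ of good reduction. We have not
found the full statement in the literature.

\section{Basic facts about division polynomials}

Let $\psi_n\in\ZZ[a_1,a_2,a_3,a_4,a_6,x,y]$ be the classical division
polynomials. To match the normalization of~\cite{Sil}, we set
$F_n=(-1)^{n-1}\psi_n$, so that $F_0=0$ and $F_1=1$. We also put
\[
  z=-x/y\qquad\text{and}\qquad H_n=\frac{F_n}{z\circ[n]}.
\]
The function $z$ is a uniformizer at the origin $\Ocal$, and
$(z^2x)(\Ocal)=1$.

We take the following textbook facts as known; see
\cite[Exercise~3.7]{AEC} and \cite[Appendix~I]{MT}. On an elliptic
curve over any field, the $F_n$ satisfy the
recursion~\eqref{eq:recursion}, and for $n\ge1$ we have
\begin{gather}
  \label{eq:definition}
  \operatorname{div}(F_n)=[n]^*(\Ocal)-n^2(\Ocal),
  \qquad (z^{n^2}H_n)(\Ocal)=1,\\
  \label{eq:x}
  F_{n-1}F_{n+1}=F_n^2\cdot\bigl(x-x\circ[n]\bigr).
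\end{gather}
The conditions~\eqref{eq:definition} characterize $F_n$. They show
that a point $P\ne\Ocal$ satisfies $F_n(P)=0$ exactly when
$nP=\Ocal$, and that $H_n$ is regular and nonzero at every such zero
of~$F_n$.

\begin{lemma}[Chain rule]
\label{lem:chain}
For $m,n\ge1$ we have $F_{mn}=(F_m\circ[n])\cdot F_n^{m^2}$.
\end{lemma}

\begin{proof}
The right side has divisor $[mn]^*(\Ocal)-m^2n^2(\Ocal)$. Its product
with $z^{m^2n^2}/(z\circ[mn])$ is
$\bigl((z^{m^2}H_m)\circ[n]\bigr)\cdot(z^{n^2}H_n)^{m^2}$, which takes
the value $1$ at~$\Ocal$.
\end{proof}

\section{Periodicity over a finite field}

The admissible values of $q$ in Theorem~\ref{thm:main} are described
in terms of the period of $F_n(P)$ modulo the maximal ideal. The
periodicity is well known \cite{Ward,Ayad,Sil}, and we include a
direct proof.

\begin{lemma}
\label{lem:period}
Let $E$ be an elliptic curve over a finite field $\FF$, and let
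$P\in E(\FF)$ have order $r\ge2$. Then $(F_n(P))_{n\ge0}$ is purely
periodic, and its least period is $rt$ for a divisor $t$ of
$\#\FF-1$.
\end{lemma}

\begin{proof}
Write $W_n=F_n(P)$ and $b=H_r(P)\in\FF^*$. By~\eqref{eq:x},
\[
  -F_{r-1}F_{r+1}=H_r^2\cdot\bigl((z^2x)\circ[r]\bigr)-xF_r^2,
\]
so $-W_{r-1}W_{r+1}=b^2$. Since $W_r=0$, the
recursion~\eqref{eq:recursion} gives $W_{m+r}W_{m-r}=b^2W_m^2$ for
$m\ge r$. If $r\nmid n$, induction on $k$ now yields
\[
  W_{n+kr}=W_n\,(W_{n+r}/W_n)^k\,b^{k(k-1)}.
\]
For $k=\#\FF-1$ this says $W_{n+kr}=W_n$, which also holds when
$r\mid n$, both sides being zero. Finally, every period is a multiple
of $r$, because $W_n=0$ exactly when $r\mid n$.
\end{proof}

\section{Teichm\"uller points}

From now on we use the following notation.
\begin{center}
\begin{tabular}{ll}
$K$ & a finite extension of $\QQ_p$, with $p$ any prime;\\
$R$, $\gp$, $\FF$ & its ring of integers, maximal ideal, and residue field;\\
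$\bfmu(K)$ & the group of roots of unity in $K$;\\
$E/K$ & an elliptic curve given by an equation~\eqref{eq:weierstrass};\\
$E_1$ & the kernel of reduction in $E(K)$, for a minimal model.
\end{tabular}
\end{center}
The group $E(K)$ is compact in the $p$-adic topology. The formal group
provides open subgroups $E_1\supset E_2\supset\cdots$ that form a base
of neighborhoods of $\Ocal$ and satisfy $pE_i\subset E_{i+1}$; see
\cite[IV.3.2, VII.2.2, VII.6]{AEC}. The next lemma is standard
(compare~\cite[Proposition~10]{Sil}).

\begin{lemma}
\label{lem:T}
Let $P\in E(K)$, and let $r'$ be the prime-to-$p$ part of the order of
$P$ in the finite group $E(K)/E_1$. Let $q>1$ be a power of $p$ with
$q\equiv1\pmod{r'}$. Then $q^kP$ converges to a point $T\in E(K)$ of
exact order~$r'$. In particular, $qT=T$.
\end{lemma}

\begin{proof}
Some $p^jr'P$ lies in $E_1$, so $q^kr'P\to\Ocal$. Hence
$q^{k+1}P-q^kP=q^k(q-1)P\to\Ocal$. As the $E_i$ are subgroups, the
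sequence $q^kP$ is Cauchy. Its limit $T$ satisfies $r'T=\Ocal$. For
large $k$ we have $T\equiv q^kP\pmod{E_1}$, and this class has
order~$r'$.
\end{proof}

\section{The limit theorem for division polynomials}

\begin{theorem}
\label{thm:main}
Let $E/K$ be given by a minimal equation with good reduction, and let
$P\in E(K)$ reduce to a point of order $r\ge2$. Let $r'$ be the
prime-to-$p$ part of $r$, and let $rt$ be the least period of
$(F_n(P)\bmod\gp)_{n\ge0}$, so that $p\nmid t$ by
Lemma~\ref{lem:period}. Let $q>1$ be any power of $p$ with
$q\equiv1\pmod{r't}$, and let $T=\lim q^kP\in E(K)[r']$. Then the
following hold for every $m\ge1$.
\begin{enumerate}
\item
The limit $G_m=\lim_{k\to\infty}F_{mq^k}(P)$ exists in $R$.
\item
$G_m=0$ if and only if $r'\mid m$.
\item
$G_m$ is algebraic over $\QQ(E)$. More precisely,
\[
  G_m^{r'^2}\in\QQ(E)\bigl(\bfmu(K),T\bigr).
\]
\end{enumerate}
\end{theorem}

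\begin{remark}
The field named in~\cite[Theorem~12(d)]{Sil} is
$\QQ(\bfmu(K),E[r'])$. For $r'=1$ the limit is zero, and for $r'\ge2$
that field contains the one in~(c). Indeed, $E[r']$ contains three
points $Q$ with distinct $x$-coordinates. The relations
$y(Q)+y(-Q)=-a_1x(Q)-a_3$ and~\eqref{eq:weierstrass} at these points
are linear equations that determine $a_1,a_3$ and then $a_2,a_4,a_6$.
\end{remark}

The heart of the proof is the following proposition. It assumes
nothing about the reduction of $E$ or the integrality of its equation.

\begin{proposition}
\label{prop:limit}
Let $P\in E(K)$ with $P\ne\Ocal$, let $q$ and $T$ be as in
Lemma~\ref{lem:T}, and put $u_k=F_{q^k}(P)$.
\begin{enumerate}
\item
If $T=\Ocal$ and the values $F_n(P)$ are bounded, then
$F_{mq^k}(P)\to0$ for every $m\ge1$.
\item
If $T\ne\Ocal$ and $u_{k+1}/u_k\in1+\gp$ for all large $k$, then $u_k$
converges to some $u\in K^*$, and for every $m\ge1$,
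\begin{equation}
  \label{eq:limit}
  \lim_{k\to\infty}F_{mq^k}(P)=F_m(T)\,u^{m^2},
  \qquad\text{where}\quad u^{q^2-1}=\frac1{F_q(T)}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $n=mq^k$, so that $nP\to\Ocal$. If $nP=\Ocal$, then
$F_n(P)=0$. For the other $n$ we have $|x(nP)|\to\infty$, while
$F_n(P)^2\bigl(x(P)-x(nP)\bigr)$ stays bounded by~\eqref{eq:x}. Hence
$F_n(P)\to0$.

(b) Since $T\ne\Ocal$, no $q^kP$ equals $\Ocal$. Thus $u_k\ne0$, and
the chain rule gives
\begin{equation}
  \label{eq:chainP}
  F_{mq^k}(P)=F_m(q^kP)\,u_k^{m^2}.
\end{equation}
The case $m=q$ reads $u_{k+1}=c_ku_k^{q^2}$ with $c_k=F_q(q^kP)$. Here
$c_k\to F_q(T)$, which is nonzero because $qT=T\ne\Ocal$. So the
ratios $\e_k=u_{k+1}/u_k$ satisfy
\begin{equation}
  \label{eq:ratio}
  \e_{k+1}=\frac{c_{k+1}}{c_k}\,\e_k^{q^2},
  \qquad\text{with}\quad\frac{c_{k+1}}{c_k}\longrightarrow1.
\end{equation}

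We now use the hypothesis on the ratios. For $i\ge1$ we have
$(1+\gp^i)^p\subset1+\gp^{i+1}$. So by~\eqref{eq:ratio}, if
$\e_k\in1+\gp^i$ for all large $k$, then $\e_k\in1+\gp^{i+1}$ for all
large~$k$. By induction on $i$ we get $\e_k\to1$. Therefore
$u_k=\e_0\e_1\cdots\e_{k-1}$ converges to some $u\ne0$. Letting
$k\to\infty$ in~\eqref{eq:chainP} gives the first formula
in~\eqref{eq:limit}, and its case $m=q$ gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coordinates of $P$ lie in $R$. Hence $F_n(P)$ lies in $R$, and it
reduces to the corresponding value on the reduced curve. If $r'=1$,
then $T=\Ocal$, and Proposition~\ref{prop:limit}(a) shows that every
$G_m$ is zero.

Suppose that $r'>1$. Then $r\nmid q^k$, so $u_k=F_{q^k}(P)$ is a unit.
For large $k$ the period $rt$ divides $q^k(q-1)$, so
$u_{k+1}\equiv u_k\pmod\gp$. Thus Proposition~\ref{prop:limit}(b)
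applies and gives $G_m=F_m(T)u^{m^2}$. Since $T$ has exact order $r'$
and $u^{q^2-1}=1/F_q(T)$, this proves (a), (b), and the algebraicity
in~(c).

It remains to show that $u^{s^2}\in\QQ(E)(\bfmu(K),T)$, where $s=r'$.
Expand $F_{qs}$ by the chain rule in both orders and divide by
$z\circ[qs]$ to get
\[
  (H_s\circ[q])\cdot F_q^{s^2}
  =\bigl((z^{q^2}H_q)\circ[s]\bigr)\cdot H_s^{q^2}.
\]
Evaluate at $T$, using $qT=T$, $sT=\Ocal$ and~\eqref{eq:definition}.
Since $H_s(T)$ is finite and nonzero, we obtain
\[
  H_s(T)^{q^2-1}=F_q(T)^{s^2}=u^{-s^2(q^2-1)}.
\]
Hence $u^{s^2}H_s(T)\in\bfmu(K)$. As $H_s$ is defined over $\QQ(E)$,
this proves~(c).
\end{proof}

Theorem~\ref{thm:intro} is the case $K=\QQ_p$, where $t$ divides
$p-1$.

\section{The limit theorem for elliptic divisibility sequences}

\begin{proof}[Proof of Theorem~\ref{thm:EDS}]
We first recall Ward's description of $(W_n)$ by division
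polynomials~\cite{Ward}, in an explicit form. Take the point $P=(0,0)$
on the cubic~\eqref{eq:weierstrass} with
\[
  a_1=-\frac{W_4+W_2^5}{W_2^2W_3},\quad a_2=\frac{W_3}{W_2^2},\quad
  a_3=-W_2,\quad a_4=a_6=0.
\]
The usual formulas for $\psi_2,\psi_3,\psi_4$ give
\[
  F_2(P)=-a_3,\qquad F_3(P)=a_2a_3^2,\qquad
  F_4(P)=a_3^4(a_3-a_1a_2),
\]
and these values are $W_2,W_3,W_4$. The $F_n(P)$
satisfy~\eqref{eq:recursion} even if the cubic is singular, by
specialization from the generic curve. Since $W_2\ne0$, the cases
$m-n=1$ and $m-n=2$ of~\eqref{eq:recursion} determine all later terms.
Hence $W_n=F_n(P)$ for all~$n$.

\smallskip
\emph{Case 1: the cubic is nonsingular.}
Take $K=\QQ_p$, and choose $q$ and $T$ as in Lemma~\ref{lem:T}. If
$T=\Ocal$, then all the limits are zero by
Proposition~\ref{prop:limit}(a). Suppose that $T\ne\Ocal$. Formulas
\eqref{eq:chainP} and~\eqref{eq:ratio} were derived from this
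assumption alone, so there is a $k_0$ with
\[
  \e_{k+1}\in\e_k^{q^2}(1+p\ZZ_p)\qquad\text{for all $k\ge k_0$.}
\]
If $|\e_{k_0}|>1$, then $|u_k|\to\infty$, which is impossible for
integers. If $|\e_{k_0}|<1$, then $u_k\to0$, and all the limits are
zero by~\eqref{eq:chainP}. If $|\e_{k_0}|=1$, then $\e_k\bmod p$ is
constant for $k\ge k_0$, and so $u_{k+p-1}/u_k\in1+p\ZZ_p$.
Proposition~\ref{prop:limit}(b) then applies with $q^{p-1}$ in place
of~$q$. The limits~\eqref{eq:limit} are algebraic, because $T$ is a
torsion point on a curve defined over~$\QQ$.

\smallskip
\emph{Case 2: the cubic is singular.}
As Ward showed, $(W_n)$ is then a rescaled Lucas sequence: there are
nonzero algebraic numbers $\gamma,\lambda$ with
\begin{equation}
  \label{eq:lucas}
  W_n=\gamma^{n^2-1}U_n,\qquad
  U_n=\lambda^{n-1}+\lambda^{n-3}+\dots+\lambda^{1-n}.
\end{equation}
To see this, complete the square and move the singular point to
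$(0,0)$. This preserves the $F_n$ and gives an equation
$y^2=x^3+ax^2$, on which
\[
  F_2=-2y,\qquad F_3=3x^4+4ax^3,\qquad F_4=-2y(2x^6+4ax^5).
\]
Since $W_2\ne0$, the new coordinates of $P$ are nonzero, and we may
write them as $\bigl(\gamma^2,-\gamma^3(\lambda+\lambda^{-1})/2\bigr)$.
Then $4a=\gamma^2(\lambda-\lambda^{-1})^2$, and substitution
gives~\eqref{eq:lucas} for $n\le4$. The identity
$U_{m+n}U_{m-n}=U_m^2-U_n^2$ shows that $\gamma^{n^2-1}U_n$
satisfies~\eqref{eq:recursion}, so~\eqref{eq:lucas} holds for all~$n$.

Let $K=\QQ_p(\gamma,\lambda)$. If $|\gamma|<1$, then $W_n\to0$,
because $|U_n|$ grows at most exponentially in~$n$. If $|\gamma|\ge1$,
then every $U_n$ lies in~$R$. From $U_2=\lambda+\lambda^{-1}$ we get
$|\lambda|=1$. One of $U_2$ and $U_3=U_2^2-1$ is a unit, so
$|\gamma|=1$ as well. For $q=\#\FF$, the sequences $\gamma^{q^k}$ and
$\lambda^{q^k}$ therefore converge to roots of unity $\gamma_0$
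and~$\lambda_0$. If $\lambda=\pm1$, then $U_n=\pm n$ and
$W_{mq^k}\to0$. Otherwise
\[
  \lim_{k\to\infty}W_{mq^k}
  =\frac{\gamma_0^{m^2}}{\gamma}\cdot
   \frac{\lambda_0^m-\lambda_0^{-m}}{\lambda-\lambda^{-1}},
\]
which is algebraic. In every case the limit lies in $\ZZ_p$, since the
$W_n$ are integers.
\end{proof}

\end{document}
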